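\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ques}{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}

\begin{document}

\title{\textbf{Manifold covers of orbifolds by extraction of roots}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of McReynolds' theorem that a
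torsion free, virtually unipotent subgroup of $\GL(n,\Z)$ lies in a finite
index subgroup missing any prescribed nontrivial semisimple conjugacy class.
The proof uses only congruences between integer matrices, and it produces a
congruence subgroup of explicit level.
\end{abstract}

\section{Introduction}\label{Intro}

\noindent Selberg's lemma removes the singularities of an arithmetic orbifold
by passing to a finite cover, but it gives no say in what happens to the cusps.
A cusp cross section that is already a manifold may be replaced by a proper
cover of itself. The wish to prevent this leads to a question about groups.

\begin{ques}
\textsl{Does a torsion free, virtually unipotent subgroup of an arithmetic
group lie in a torsion free subgroup of finite index?}
\end{ques}

\noindent McReynolds \cite[Theorem 1.1, Corollary 1.2]{McR3} answered this
affirmatively with the next two results. We write $[\eta]$ for the conjugacy
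class of $\eta$ in $\GL(n,\Z)$. The identity, which \cite{McR3} counts as
unipotent rather than semisimple, must of course be excluded.

\begin{thm}[McReynolds]\label{Main}
If $\Ga<\GL(n,\Z)$ is torsion free and virtually unipotent, and $\eta\neq I_n$
is a semisimple element of $\GL(n,\Z)$, then some finite index subgroup $\La_0$
of $\GL(n,\Z)$ contains $\Ga$ and is disjoint from $[\eta]$.
\end{thm}

\begin{cor}[McReynolds]\label{Selberg}
Every torsion free, virtually unipotent subgroup of $\GL(n,\Z)$ is contained in
a torsion free subgroup of finite index in $\GL(n,\Z)$.
\end{cor}

\noindent Combined with the constructions of \cite{LR,McR1,McR2}, these results
show that every closed flat manifold is a cusp cross section of an arithmetic
hyperbolic manifold, and they settle Nimershiem's conjecture \cite{Nim} on the
density of cusp shapes; see \cite[Section 6]{McR3}. They also enter the recent
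work of McCoy--Sell \cite{MS} on cusp types.\smallskip\smallskip

\noindent The proof in \cite{McR3} follows Jordan decompositions along
convergent sequences in the $p$--adic closures of $\Ga$. It has two substantial
inputs. One is the finiteness, up to $\Ga$--conjugacy, of the set of semisimple
parts of elements of $\Ga$, which is proved there using Mal'cev completions.
The other is the separability of solvable subgroups \cite[Theorem 3.1]{McR1},
which rests on Chahal's solution \cite{Chahal} of the congruence subgroup
problem for solvable groups. A second route to Corollary \ref{Selberg} is
sketched in \cite[Section 3.2]{McR3}. It identifies the congruence closure of
$\Ga$ with the profinite completion, again by \cite{McR1}, and quotes
Kropholler--Wilson \cite{KW} to see that this completion is torsion free. We
know of no other proofs.\smallskip\smallskip

\noindent The purpose of this article is to dispense with all of these inputs.
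Suppose that the $m$th powers of the elements of $\Ga$ lie in a unipotent
subgroup $U<\Ga$. If $\ga^m$ is congruent to $I_n$ modulo a suitable integer,
then $\ga^m$ has an $m$th root in $U$. That root commutes with $\ga$, and so it
equals $\ga$ because $\Ga$ is torsion free. The theorem follows in a few lines.
The existence of the root is proved by one induction over the superdiagonals of
a triangular matrix. Corollary \ref{Selberg} comes out of the same argument,
without the finiteness theorem for conjugacy classes of torsion elements used
in \cite{McR3}.

\paragraph{Attribution.} The existence of the roots (Lemma \ref{Roots}) is not
a new fact. It is a form of the congruence subgroup property for unipotent
groups, and it appears as Lemma 3.3 of Alperin--Farb \cite{AF}, whose proof
follows Formanek \cite{For} and uses isolator subgroups. We prove it directly,
by the classical method of extracting roots along a central series that goes
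back to Mal'cev (see \cite[Chapter 6]{Segal}). Comparing an element with a
unipotent one modulo $q$ is the device of Borel's proof of Selberg's lemma
\cite{Borel}, which was adapted to unipotent $\Ga$ in
\cite[Proposition 3.8]{McR2}. The use of traces to exclude torsion is also
standard (see \cite{Alp}). Our contribution is the reduction of Theorem
\ref{Main} to Lemma \ref{Roots}, together with a short proof of the lemma that
makes the level explicit. None of the cited results is used in the proofs.

\section{Preliminaries}\label{Prelim}

\paragraph{Notation.} For a positive integer $q$, let
$r_q\colon\GL(n,\Z)\to\GL(n,\Z/q\Z)$ be reduction modulo $q$. Congruences
between integer matrices are read entry by entry.

\paragraph{2.1.} A matrix is \emph{semisimple} if it is diagonalizable over
$\C$. A subgroup of $\GL(n,\C)$ is \emph{unipotent} if it is conjugate to a
group of upper unitriangular matrices, and \emph{virtually unipotent} if it has
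a unipotent subgroup of finite index. An element $v$ of a unipotent group
satisfies $(v-I_n)^n=0$ and $\tr v=n$. Moreover, for $m\geq1$,
\begin{equation}\label{Log}
v=\exp\left(\tfrac1m\log (v^m)\right).
\end{equation}
Both series terminate, so $v$ is a polynomial in $v^m$.

\paragraph{2.2.} The following lemma is proved in Section \ref{RootSect}.

\begin{lemma}\label{Roots}
Let $U<\GL(n,\Z)$ be unipotent and let $m\geq1$. There is a positive integer
$q_0$ such that every $w\in U$ with $w\equiv I_n \pmod{q_0}$ is the $m$th power
of an element of $U$.
\end{lemma}

\section{Proof of Theorem \ref{Main}}\label{MainSect}

\noindent Let $\Ga<\GL(n,\Z)$ be torsion free, with a unipotent subgroup $U$ of
finite index. Fix $m\geq1$ such that $\ga^m\in U$ for all $\ga\in\Ga$; for
instance, $m=[\Ga:U]!$ will do. Let $q_0$ be the integer given by Lemma
\ref{Roots}. For each $q$, the group
\[ \La(q)=r_q^{-1}(r_q(\Ga)) \]
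contains $\Ga$ and has finite index in $\GL(n,\Z)$.

\paragraph{1. A unipotence criterion.} For $\eta\in\GL(n,\Z)$, set
\[ \eta^*=\begin{cases} \eta^m & \text{if } \eta^m\neq I_n,\\
                        \eta   & \text{if } \eta^m=I_n.\end{cases} \]
The operation $\eta\mapsto\eta^*$ commutes with conjugation, and
$\eta^*\neq I_n$ whenever $\eta\neq I_n$.

\begin{prop}\label{Criterion}
If $q$ is a multiple of $q_0$ and $\eta\in\La(q)$, then $\eta^*$ is congruent
modulo $q$ to an element of $U$.
\end{prop}

\begin{proof}
Choose $\ga\in\Ga$ with $\eta\equiv\ga\pmod q$. If $\eta^m\neq I_n$, then
$\eta^*\equiv\ga^m\in U$. If $\eta^m=I_n$, then $\ga^m\equiv I_n\pmod q$, and
Lemma \ref{Roots} gives $v\in U$ with $v^m=\ga^m$. By (\ref{Log}), $v$ is a
polynomial in $\ga$ and so commutes with it. Hence $(\ga v^{-1})^m=I_n$. Since
$\Ga$ is torsion free, $\ga=v$, and $\eta^*=\eta\equiv v\in U$.
\end{proof}

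\paragraph{2. Proof of Theorem \ref{Main}.} The matrix $\eta^*-I_n$ is
diagonalizable and nonzero, so $(\eta^*-I_n)^n\neq0$. Choose a multiple $q$ of
$q_0$ with
\[ (\eta^*-I_n)^n\not\equiv0\pmod q. \]
The same incongruence holds with any element of $[\eta]$ in place of $\eta$.
As $(v-I_n)^n=0$ for all $v\in U$, Proposition \ref{Criterion} shows that no
element of $[\eta]$ lies in $\La(q)$. Take $\La_0=\La(q)$.\qed

\paragraph{3. Proof of Corollary \ref{Selberg}.} Let $q>2n$ be a multiple of
$q_0$, and suppose that $\eta\in\La(q)$ is nontrivial of finite order. Then so
is $\eta^*$. The integer $\tr\eta^*$ is therefore a sum of $n$ roots of unity,
not all equal to $1$, and so $0<n-\tr\eta^*\leq2n<q$. But
$\tr\eta^*\equiv n\pmod q$ by Proposition \ref{Criterion}. This contradiction
shows that $\La(q)$ is torsion free.\qed

\section{Proof of Lemma \ref{Roots}}\label{RootSect}

\paragraph{Preliminaries.} The group $U$ fixes a nonzero vector of $\C^n$.
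Since this is a linear condition with integer coefficients, $U$ fixes a
primitive vector of $\Z^n$. Extending this vector to a basis and repeating the
argument in the quotient, we conjugate $U$ by an element of $\GL(n,\Z)$ into
the group $T$ of upper unitriangular integer matrices. Such a conjugation does
not affect the lemma, so we assume that $U<T$.\smallskip\smallskip

\noindent Let $T_k$ consist of the elements of $T$ whose first $k-1$
superdiagonals vanish. Then
\[ T=T_1>T_2>\dots>T_n=\{I_n\} \]
is the usual central series: each $T_k$ is normal in $T$, the group
$T_k/T_{k+1}$ is central in $T/T_{k+1}$, and reading off the $k$th
superdiagonal is a homomorphism $\vp_k\colon T_k\to\Z^{n-k}$ with kernel
$T_{k+1}$. We also note that for $v\in T$ and $t\geq1$,
\begin{equation}\label{Binomial}
v^{\,n!\,t}\equiv I_n\pmod t.
\end{equation}
Indeed, with $s=n!\,t$ we have $v^s-I_n=\sum_{j=1}^{n-1}\binom sj(v-I_n)^j$,
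and each coefficient $\binom sj=\frac sj\binom{s-1}{j-1}$ is divisible by $t$.

\paragraph{Proof of Lemma \ref{Roots}.} Put $L_k=\vp_k(U\cap T_k)$, and choose
$d\geq1$ that annihilates the torsion subgroup of the finitely generated
abelian group $\Z^{n-k}/L_k$ for each $k=1,\dots,n-1$. Set
\begin{equation}\label{Level}
D=n!\,d,\qquad q_0=mD^{n-1}.
\end{equation}
Let $w\in U$ satisfy $w\equiv I_n\pmod{q_0}$. We show by induction on
$k=1,\dots,n$ that
\begin{equation}\label{Step}
w\in v^{\,mD^{n-k}}\,T_k\quad\text{for some } v\in U.
\end{equation}
For $k=1$ we may take $v=I_n$, and the case $k=n$ is the
lemma.\smallskip\smallskip

\noindent Assume (\ref{Step}) for some $k<n$ and put $e=mD^{n-k-1}$, so that
$w=v^{eD}z$ with $z\in U\cap T_k$. Both $w$ and $v^{eD}$ are congruent to $I_n$
modulo $ed$, the first because $ed$ divides $q_0$ and the second by
(\ref{Binomial}). Hence so is $z$, and
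\[ \vp_k(z)=ed\,x\quad\text{for some } x\in\Z^{n-k}. \]
Since $\vp_k(z)\in L_k$, the class of $x$ in $\Z^{n-k}/L_k$ is torsion. By the
choice of $d$, there is $y\in U\cap T_k$ with $\vp_k(y)=dx$. Thus
$\vp_k(z)=\vp_k(y^e)$. As $y$ is central modulo $T_{k+1}$,
\[ w\,T_{k+1}=v^{eD}y^e\,T_{k+1}=(v^Dy)^e\,T_{k+1}. \]
This is (\ref{Step}) for $k+1$, with $v^Dy\in U$ in place of $v$.\qed

\section{Theorem \ref{Main} for arithmetic groups}\label{ArithSect}

\noindent The extension to arithmetic groups (compare \cite[Section 5]{McR3})
is formal. The statement below applies to every group commensurable with the
integral points of a $\Q$--algebraic subgroup of $\GL(n,\C)$.

\begin{thm}\label{Arith}
Let $\La<\GL(n,\C)$ be a group in which $\La\cap\GL(n,\Z)$ has finite index.
Let $\Ga<\La$ be torsion free and virtually unipotent, and let $\eta\neq I_n$
be a semisimple element of $\La$. Then $\La$ has a torsion free subgroup of
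finite index that contains $\Ga$ and contains no $\La$--conjugate of $\eta$.
\end{thm}

\begin{proof}
Choose a normal subgroup $\La'$ of finite index $r$ in $\La$ with
$\La'<\GL(n,\Z)$, and coset representatives $g_1,\dots,g_r$. Inducing the
$\La'$--module $\Z^n$ up to $\La$ gives a representation
$\rho\colon\La\to\GL(nr,\Z)$. Elements outside $\La'$ permute the $r$ summands
nontrivially, while
\[ \rho(\la)=g^{-1}\diag(\la,\dots,\la)\,g\quad\text{for }\la\in\La',
\qquad g=\diag(g_1,\dots,g_r). \]
It follows that $\rho$ is faithful, that $\rho(\Ga)$ is virtually unipotent,
and that $\rho(\eta)^r$ is semisimple. An invertible complex matrix with a
semisimple positive power is semisimple, so $\rho(\eta)$ is semisimple. Apply
Theorem \ref{Main} and Corollary \ref{Selberg} to $\rho(\Ga)$ and $\rho(\eta)$,
intersect the two resulting subgroups, and take the preimage under $\rho$.
\end{proof}

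\section{Final remarks}

\noindent In both remarks, $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\paragraph{1. The level.} By (\ref{Level}) and Section \ref{MainSect}, the
group $\La(q)$ is torsion free as soon as $q>2n$ is a multiple of
$m(n!\,d)^{n-1}$. Some dependence on $\Ga$ beyond $n$ and $m$ is unavoidable.
For any $q$, the infinite cyclic group $\Ga=\langle-u^q\rangle$ allows $n=m=2$,
and yet $\La(q)$ contains $-I_2$.

\paragraph{2. Integrality.} The finite index hypothesis in Theorem \ref{Arith}
cannot be replaced by finite generation of $\La$. Take $\La=\SL(2,\Z[1/2])$ and
$\Ga=\langle-u\rangle$. Since $u$ is conjugate to $u^4$ in $\La$, it has odd
order in every finite quotient. Each finite index subgroup of $\La$ therefore
contains $u^a$ for some odd $a$. If it also contains $\Ga$, then it contains
$(-u)^au^{-a}=-I_2$.

\end{document}
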